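\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Cs}{{\cal C}}
\newcommand{\Hs}{{\cal H}}
\newcommand{\Js}{{\cal J}}
\newcommand{\Ms}{{\cal M}}
\newcommand{\Rs}{{\cal R}}
\newcommand{\Ts}{{\cal T}}
\newcommand{\Ws}{{\cal W}}
\newcommand{\Lp}{{\cal L}_+}
\newcommand{\Lid}{{\cal L}_+^\uparrow}
\newcommand{\Pp}{{\cal P}_+}
\newcommand{\Pid}{{\cal P}_+^\uparrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Reflection Maps and Vacuum States \\ in Minkowski Space: A Short Proof}
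\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Buchholz and Summers proved that a locally generated net in
Minkowski space and a state with geometric modular action determine a
continuous representation of the proper Poincar\'e group, under which the
net is covariant and the state is invariant. We give a short proof,
starting, as they do, from the known action of the modular conjugations on
the wedge algebras. The group law follows from a single identity for three
reflections, proved with two--by--two matrices. Continuity follows from a
formula expressing the modular conjugation in terms of one real orthogonal
projection.
\end{abstract}

\section{Introduction}

Can the symmetries of a quantum field theory be read off from its
observables and its vacuum state? The condition of geometric modular action
(CGMA) of \cite{BS1,BDFS}, stated in Section 4, was devised with this
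question in mind. In Minkowski space it concerns a net $W \mapsto \Rs(W)$ of
von Neumann algebras on a Hilbert space $\Hs$, indexed by wedges
$W \subset \RR^4$, and a vector $\Omega \in \Hs$. Its essential requirement
is that the modular conjugations $J_W$ of the pairs $(\Rs(W),\Omega)$
permute the algebras. Buchholz, Dreyer, Florig and Summers \cite{BDFS}
identified these permutations. The operator $J(\lambda) \doteq J_W$ depends
only on the reflection $\lambda$ about the edge of $W$, and
\begin{align}
J(\lambda)\, \Rs(W_0)\, J(\lambda) &= \Rs(\lambda W_0) \, , \label{covar} \\
J(\lambda)\, J(\lambda_0)\, J(\lambda) &= J(\lambda\lambda_0\lambda)
\label{refl}
\end{align}
for all wedges $W_0$ and all reflections $\lambda_0$.

Two problems separate these relations from a continuous representation of
the proper Poincar\'e group $\Pp$. One has to show that $J(\lambda)$ is
continuous in $\lambda$, and that every relation among reflections holds
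for the operators $J(\lambda)$ exactly, not merely up to a central factor.
In \cite{BDFS} the first was obtained from a continuity assumption on the
net and the second from Moore cohomology. The translations were treated
without that assumption in \cite{BFS}. Buchholz and Summers \cite{BS3} then
solved both problems for all locally generated nets. They showed, moreover,
that any continuous family of involutions satisfying (\ref{refl}) in any
topological group extends to a homomorphism. Kuckert and Lorenzen \cite{KL}
later used their arguments in a construction for the covering group of the
Lorentz group.

The proof in \cite{BS3} treats rotations and boosts separately. It removes
central factors by an argument with roots of unity, classifies the
factorizations of a Lorentz transformation into two reflections, and
assembles the pieces by polar decomposition. The representations of the
two--dimensional translation groups and a convergence theorem for modular
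conjugations are imported from \cite{BDFS}.

We prove the same results without any of these steps. The reflections in the
Lorentz group are labelled by the invertible traceless complex
two--by--two matrices, and the key fact is that
\begin{equation} \label{three}
J(\lambda_1)J(\lambda_2)J(\lambda_3) = J(\lambda_1\lambda_2\lambda_3)
\end{equation}
whenever the three labels are linearly dependent. This holds because the
multiplicative group $\CC^\times$ is approximated by cyclic subgroups lying
on spirals, an argument which covers rotations and boosts at once. The
translations are then added algebraically, by means of the total reflection
$-1$. For continuity, we observe that the real orthogonal projections onto
the spaces $\overline{\Rs(W)_{\rm sa}\Omega}$ are constant near any given
wedge when applied to a vector from a suitable dense set.

Several of the tools are classical. Relation (\ref{three}) is modelled on
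the three reflections theorem of plane geometry \cite{Ba}. Multiplying two
M\"obius transformations by cancelling a common half--turn, given by
J{\o}rgensen's Lie product $gh-hg$, is standard in hyperbolic geometry, cf.\
\cite{Fe,Vi}. The passage from cyclic groups to their limits was used for
one--parameter groups in \cite{BDFS,BFS,BS3}. Our use of $-1$ is the familiar
device of killing a cocycle with a central element, and the description of
modular conjugations by real projections is due to Rieffel and van Daele
\cite{RvD}. Apart from standard operator theory and Lie theory, the only
result we quote is relation (\ref{covar}). It is also the starting point of
\cite{BS3}, and we have nothing to add to its proof.

Section 2 contains the extension theorem and Section 3 the continuity
theorem. The two are independent of each other. In Section 4 they are
combined to give the main result, Theorem \ref{main}, and its companion
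concerning the spectrum condition.

\section{Reflection maps and their extension}

\subsection{Reflections as matrices}

The set $\Ws$ of wedges is the orbit of
$W_1 = \{x \in \RR^4 \mid x_1 > |x_0|\}$ under the identity component $\Pid$
of $\Pp$. The reflection about the edge of $W_1$ is $\diag(-1,-1,1,1)$, and
its conjugate by $\gamma \in \Pid$ is the reflection about the edge of
$\gamma W_1$. Only these transformations will be called reflections. The
proper Lorentz group and its identity component are denoted by $\Lp$ and
$\Lid$.

The action $X \mapsto gXg^*/|\det g|$ on Hermitian matrices defines the usual
continuous open homomorphism $g \mapsto \Lambda(g)$ of $GL(2,\CC)$ onto
$\Lid$, whose kernel consists of the scalars. It maps the Pauli matrix
$\sigma_1$ to $\diag(1,1,-1,-1)$. The conjugates of the nonzero multiples of
$\sigma_1$ form the set
\[
\Ts \doteq \{ a \in GL(2,\CC) \mid \tr a = 0 \} \, .
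\]
Hence the reflections in $\Lp$ are precisely the transformations
$\lambda_a \doteq -\Lambda(a)$, $a \in \Ts$. We shall constantly use the
fact that the square of a traceless matrix is a scalar. We write
$[g,k] = gk-kg$.

\begin{lemma} \label{plane}
Let $g \in GL(2,\CC)$ be nonscalar, and let
\[
E_g \doteq \{ a \in M(2,\CC) \mid \tr a = \tr ga = 0\} \, .
\]
Then $E_g$ is two--dimensional, $gE_g \subset E_g$, and $[g,k] \in E_g$ for
every matrix $k$. The matrices $k$ for which $[g,k]$ is invertible are dense,
both among all matrices and among the traceless ones.
\end{lemma}
\begin{proof}
The first three statements follow from the linear independence of $1$ and
$g$, the Cayley--Hamilton theorem and the cyclicity of the trace,
respectively. Take a basis of $\CC^2$ of the form $v, gv$. For
$k = \diag(\frac12,-\frac12)$ in this basis one finds
$\det [g,k] = -\det g \neq 0$. So the polynomial $k \mapsto \det[g,k]$ does
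not vanish identically on either space.
\end{proof}

In particular, every $g \in GL(2,\CC)$ is a product $(ga)a^{-1}$ of two
elements of $\Ts$; for scalar $g$ any $a \in \Ts$ will do. So $\Lp$ is
generated by reflections. If $\lambda \in \Lp$ is a reflection and
$\lambda x = -x$, then $(\lambda,x) = (1,x/2)(\lambda,0)(1,-x/2)$ is a
reflection in $\Pp = \Lp \ltimes \RR^4$, and
\begin{equation} \label{axis}
(1,x) = (\lambda,x)(\lambda,0) \, .
\end{equation}
Each coordinate axis is reversed by some $\lambda$, so $\Pp$ is generated by
reflections as well.

\subsection{Reflection maps on the Lorentz group}

Let $\Js$ be a topological group, understood as usual to be Hausdorff.

\begin{definition}
A reflection map on $\Lp$, respectively $\Pp$, assigns to each reflection
$\lambda$ in that group an element $J(\lambda) \in \Js$ in such a way that
$J(\lambda)^2 = 1$ and (\ref{refl}) holds.
\end{definition}

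Let $J$ be a continuous reflection map on $\Lp$, and put
$j(a) \doteq J(\lambda_a)$ for $a \in \Ts$. The function $j$ is continuous,
is unchanged when $a$ is rescaled, and satisfies $j(a)^2 = 1$ and
$j(a)j(b)j(a) = j(aba)$.

\begin{lemma} \label{pencil}
If $a,b,c \in \Ts$ are linearly dependent, then $abc \in \Ts$ and
\[
j(a)j(b)j(c) = j(abc) \, .
\]
\end{lemma}
\begin{proof}
This is trivial if $a$ and $b$ are proportional. Otherwise
$c = \alpha a + \beta b$, and $\tr abc = 0$ because $a^2$ and $b^2$ are
scalars. Keeping $a,\alpha,\beta$ fixed and varying $b$ slightly, we may
assume by continuity and Lemma \ref{plane} that $[a,b]$ is invertible. This
matrix is traceless and anticommutes with $a$ and $b$. In a basis which
diagonalizes it, $a$, $b$ and $c$ are therefore multiples of matrices
\[
r_x = \begin{pmatrix} 0 & x \\ 1 & 0 \end{pmatrix} , \qquad
x \in \CC^\times .
\]
Put $f(x) \doteq j(r_x)$. Since $r_x r_y r_z = y\, r_{xz/y}$, we have to prove
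\begin{equation} \label{torus}
f(x)f(y) = f(xz/y)f(z) \, , \qquad x,y,z \in \CC^\times ,
\end{equation}
and we know this when $z = x$.

Fix $w \in \CC^\times$. The known case, with $x = z = w^n$ and
$y = w^{n-1}$, says that $t \doteq f(w^{n+1})f(w^n)$ is independent of
$n \in \ZZ$. By telescoping, $f(w^m)f(w^n) = t^{m-n}$. So (\ref{torus}) holds
whenever $x,y,z$ are integer powers of one number $w$. Now take
\[
w_N \doteq \exp\big( 1/N^2 + 2\pi i/N \big) \, .
\]
Every $x = \exp(s + 2\pi i \phi)$, with $s \in \RR$ and $0 \leq \phi < 1$, is
the limit as $N \to \infty$ of the powers of $w_N$ with exponents
$N \lfloor Ns \rfloor + \lfloor N\phi \rfloor$. Approximating $x$, $y$ and $z$
in this way, we obtain (\ref{torus}) by continuity.
\end{proof}

\begin{lemma} \label{hom}
There is a continuous homomorphism $V : GL(2,\CC) \to \Js$, trivial on the
scalars, such that
\begin{equation} \label{pair}
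V(ab) = j(a)j(b) \, , \qquad a,b \in \Ts \, .
\end{equation}
\end{lemma}
\begin{proof}
Put $V(g) \doteq 1$ if $g$ is scalar. Otherwise put
$V(g) \doteq j(ga)j(a)$, where $a \in E_g$ is invertible. If $b$ is another
choice, then $ga, a, b$ lie in the plane $E_g$, and Lemma \ref{pencil} gives
$j(ga)j(a)j(b) = j(gb)$. Thus $V$ is well defined. It is unchanged when $g$ is
rescaled. It satisfies (\ref{pair}), because $b \in E_{ab}$ unless $a$ and
$b$ are proportional. In particular $V(g^{-1}) = V(g)^{-1}$. The choice
$a = [g,k]$, with a suitable fixed $k$, shows that $V$ is continuous at every
nonscalar $g$.

It remains to prove $V(g)V(h) = V(gh)$, which is now clear if one of
$g,h,gh$ is scalar. If none is, we may vary $h$ slightly and assume that
$a \doteq [g,h]$ is invertible. Since $a \in E_g \cap E_h$, the matrices
$ga$, $a$, $ah$ belong to $\Ts$, and (\ref{pair}) yields
\[
V(g)V(h) = j(ga)j(a) \, j(a)j(ah) = j(ga)j(ah) = V(gh) \, .
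\]
A homomorphism which is continuous at one point is continuous.
\end{proof}

Suppose that $\lambda_{a_1} \cdots \lambda_{a_n} = 1$. Reflections reverse
the time orientation, so $n$ is even and $a_1 \cdots a_n$ is scalar. Grouping
the factors in pairs, we get
$j(a_1) \cdots j(a_n) = V(a_1 \cdots a_n) = 1$. Thus $J$ respects every
relation among reflections and extends to a homomorphism $U : \Lp \to \Js$.
It is continuous, since $U(\Lambda(g)) = V(g)$ on the open subgroup $\Lid$.

\subsection{Reflection maps on the Poincar\'e group}

Now let $J$ be a continuous reflection map on $\Pp$. We may assume that its
values generate $\Js$. Let $U : \Lp \to \Js$ be the homomorphism just
obtained. Say that $X \in \Js$ {\em implements} $\gamma \in \Pp$ if
\[
X J(\lambda) X^{-1} = J(\gamma\lambda\gamma^{-1})
\quad \mbox{for all reflections } \lambda \, .
\]
This relation is compatible with products and inverses, and $J(\lambda)$
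implements $\lambda$. So every $\gamma$ is implemented, and $U(\Lambda)$
implements $\Lambda$. Any element implementing the identity is central.

Choose elements $X(x)$ implementing the translations $x \in \RR^4$; they are
unique up to central factors.

\begin{lemma} \label{commute}
The elements implementing translations commute with each other.
\end{lemma}
\begin{proof}
The commutator $c(x,y) \doteq X(x)X(y)X(x)^{-1}X(y)^{-1}$ is central and
independent of the choices made. It is therefore a homomorphism in each
variable, and conjugation by $U(\Lambda)$ gives
$c(\Lambda x,\Lambda y) = c(x,y)$. Two nonparallel future directed lightlike
vectors $x,y$ are exchanged by a rotation through $\pi$ in the rest frame of
$x+y$. For such vectors $c(x,y) = c(y,x) = c(x,y)^{-1}$. Applying this to
$x/2$ and $y$, we get $c(x,y) = c(x/2,y)^2 = 1$. For fixed $y$ the admissible
$x$ generate the group $\RR^4$, so $c(\,\cdot\,,y) = 1$. The admissible $y$
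generate $\RR^4$ as well, whence $c = 1$.
\end{proof}

The total reflection $-1$ lies in the center of $\Lp$. Put
$\Theta \doteq U(-1)$ and
\[
T(x) \doteq X(x/2) \cdot \Theta X(x/2)^{-1} \Theta^{-1} \, .
\]
This does not depend on the choice of $X(x/2)$. Each of the two factors
implements the translation $x/2$, so $T(x)$ implements $x$. Choosing
$X(x/2)X(y/2)$ to implement $(x+y)/2$, we obtain $T(x+y) = T(x)T(y)$ from
Lemma \ref{commute}. Since $U(\Lambda)$ commutes with $\Theta$, we also have
$U(\Lambda)T(x)U(\Lambda)^{-1} = T(\Lambda x)$. Hence
\[
U(\Lambda,x) \doteq T(x)\,U(\Lambda)
\]
is a homomorphism on $\Pp$, and $U(\gamma)$ implements $\gamma$. Every
reflection in $\Pp$ has the form $\gamma\lambda\gamma^{-1}$ with a reflection
$\lambda \in \Lp$, and
\[
U(\gamma\lambda\gamma^{-1}) = U(\gamma)J(\lambda)U(\gamma)^{-1}
= J(\gamma\lambda\gamma^{-1}) \, .
\]
So $U$ extends $J$. By (\ref{axis}), $T(x) = J(\lambda,x)J(\lambda,0)$
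whenever $\lambda x = -x$. Thus $T$ is continuous along each coordinate axis,
and it follows that $T$ and $U$ are continuous. As the reflections generate
both $\Lp$ and $\Pp$, we have proved the following.

\begin{prop} \label{extension}
Every continuous reflection map on $\Lp$ or $\Pp$, with values in a
topological group $\Js$, extends in exactly one way to a homomorphism of
$\Lp$, respectively $\Pp$, into $\Js$. This homomorphism is continuous.
\end{prop}

\section{Continuity of the modular conjugations}

All limits of operators below are strong limits. In this topology the
(anti)unitary operators on $\Hs$ form a topological group, on which the
strong and strong--* topologies agree. We begin with a convergence criterion.
For increasing sequences of algebras the conclusion is known from
\cite{DDFL}; we need no monotonicity.

\begin{lemma} \label{convergence}
Let $\Omega$ be cyclic and separating for the von Neumann algebras
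$\Ms, \Ms_1, \Ms_2, \dots$, with modular conjugations $J, J_1, J_2, \dots$.
Suppose that $\Ms$ is generated by operators each of which lies in $\Ms_n$
for all large $n$, and that the same holds for the commutants $\Ms'$ and
$\Ms_n'$. Then $J_n \to J$.
\end{lemma}
\begin{proof}
Let $S = J\Delta^{1/2}$ and $F = S^*$ be the Tomita operators of $\Ms$ and
$\Ms'$. The closed real subspaces
\[
K \doteq \ker(S-1) = \overline{\Ms_{\rm sa}\Omega} \, , \qquad
L \doteq \ker(F+1) = \overline{i\Ms'_{\rm sa}\Omega}
\]
are orthogonal with respect to ${\rm Re}\,\langle \cdot\,,\cdot \rangle$,
since a product of commuting self-adjoint operators is self-adjoint. For
$\eta$ in the domain of $\Delta = FS$ one has
\[
(1+\Delta)\eta = (1+S)\eta + (F-1)S\eta \, ,
\]
with the first term in $K$ and the second in $L$. So $\Hs = K \oplus L$, and
the real orthogonal projection onto $K$ is $Q = (1+S)(1+\Delta)^{-1}$. Its
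antilinear part is
\begin{equation} \label{polar}
\tfrac12 (Q + iQi) = JD \, , \qquad D \doteq \Delta^{1/2}(1+\Delta)^{-1} ,
\end{equation}
cf.\ \cite{RvD}. Here $0 \leq D \leq \frac12$, the range of $D$ is dense, and
$D$ commutes with $J$ because $J\Delta J = \Delta^{-1}$. Define $Q_n$ and $D_n$
in the same way for $\Ms_n$.

The elements of $\Ms$ which lie in $\Ms_n$ for all large $n$ form a unital
*--algebra, which is weakly dense in $\Ms$ by hypothesis. If $A$ is a
self-adjoint element of this algebra and $B$ is a self-adjoint element of
its counterpart in $\Ms'$, then
\[
Q_n (A\Omega + iB\Omega) = A\Omega = Q(A\Omega + iB\Omega)
\]
for large $n$. Such vectors are dense in $K \oplus L$, so $Q_n \to Q$. By
(\ref{polar}), $J_nD_n \to JD$. Squaring gives $D_n^2 \to D^2$, and taking
square roots gives $D_n \to D$. Therefore
\[
(J_n - J)D = J_n(D - D_n) + (J_nD_n - JD) \to 0 \, ,
\]
and the assertion follows because $D$ has dense range.
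\end{proof}

Now let $W \mapsto \Rs(W)$ be a net with $\Omega$ cyclic and separating for
each $\Rs(W)$. Assume wedge duality, $\Rs(W)' = \Rs(W')$, where $W'$ is the
causal complement of $W$. We give $\Ws$ its topology as a homogeneous space of
$\Pid$. For a region $C \subset \RR^4$ write $C \Subset W$ if all wedges in
some neighborhood of $W$ contain $C$, and let $\Rs(C)$ be the intersection of
the algebras $\Rs(W)$ with $C \Subset W$. The net is {\em locally generated} if
\begin{equation} \label{local}
\Rs(W) = \bigvee_{C \in \Cs, \ C \Subset W} \Rs(C) \, , \qquad W \in \Ws \, ,
\end{equation}
for some family $\Cs$ of regions. The definition in \cite{BS3} also imposes
geometric conditions on $\Cs$ and requires $\Omega$ to be cyclic for each
$\Rs(C)$. We shall not need these further requirements.

Let $\gamma_n \to 1$ in $\Pid$. If $C \Subset W$, then for large $n$ we have
$C \Subset \gamma_n W$ and hence $\Rs(C) \subset \Rs(\gamma_n W)$. The same
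applies to $W'$. By (\ref{local}) and wedge duality, Lemma \ref{convergence}
applies to $\Ms = \Rs(W)$ and $\Ms_n = \Rs(\gamma_n W)$, giving
$J_{\gamma_n W} \to J_W$. This proves the next statement.

\begin{prop} \label{continuity}
For a locally generated net with wedge duality, $J_W$ depends continuously
on $W \in \Ws$.
\end{prop}

Wedge duality implies $J_W = J_{W'}$, and $W,W'$ are the only wedges with a
given edge. So $J(\lambda) \doteq J_W$, with $\lambda$ the reflection about
this edge, is well defined.

\begin{lemma} \label{transfer}
If $W \mapsto J_W$ is continuous, then so is $\lambda \mapsto J(\lambda)$.
\end{lemma}
\begin{proof}
Let reflections $\lambda_n$ converge to the reflection $\lambda$ about the
edge of $W$. For large $n$ put
$\gamma_n \doteq \exp(\frac12 \log (\lambda_n\lambda))$, so that
$\gamma_n \to 1$. Conjugation by $\lambda$ inverts $\lambda_n\lambda$, hence
also $\gamma_n$ for large $n$. Thus
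$\gamma_n\lambda\gamma_n^{-1} = \gamma_n^2\lambda = \lambda_n$, and
$J(\lambda_n) = J_{\gamma_n W} \to J_W$.
\end{proof}

\section{Geometric modular action and covariance}

A net $W \mapsto \Rs(W)$ and a unit vector $\Omega$ satisfy the CGMA if they
have the following four properties.
\begin{enumerate}
\item[(a)] The assignment $W \mapsto \Rs(W)$ is one--to--one and preserves
the order given by inclusion.
\item[(b)] For $\Omega$ to be cyclic and separating for the intersection of
two wedge algebras, it is sufficient that the wedges meet and necessary that
their closures meet.
\item[(c)] Conjugation by any $J_W$ permutes the wedge algebras.
\item[(d)] The group generated by these permutations is transitive.
\end{enumerate}
We use the following result \cite[Prop.\ 4.2.10]{BDFS}, quoted with the
numbering under which it is restated in \cite[Sec.\ 2]{BFS}: {\em if the CGMA
holds and $\lambda$ is the reflection about the edge of $W$, then
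$J_W \Rs(W_0) J_W = \Rs(\lambda W_0)$ for all $W_0 \in \Ws$.}

Taking $W_0 = W$ gives wedge duality, so $J(\lambda)$ is defined and
(\ref{covar}) holds. An (anti)unitary operator which fixes $\Omega$ and
carries one wedge algebra onto another also carries the modular conjugation
and modular operator of the first to those of the second. This gives
(\ref{refl}), so $J$ is a reflection map on $\Pp$.

If the net is locally generated, $W \mapsto J_W$ is continuous by Proposition
\ref{continuity}; this is the only use of that hypothesis. Lemma
\ref{transfer} and Proposition \ref{extension} then extend $J$ to a continuous
(anti)unitary representation $U$ of $\Pp$. If
$\gamma = \lambda_1 \cdots \lambda_n$, then
$U(\gamma) = J(\lambda_1) \cdots J(\lambda_n)$. This operator fixes $\Omega$,
carries $\Rs(W)$ onto $\Rs(\gamma W)$ by (\ref{covar}), and is unitary exactly
when $\gamma \in \Pid$. This completes the proof of the main theorem,
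\cite[Thm.\ 4.1]{BS3}.

\begin{theorem} \label{main}
Suppose that a locally generated net $W \mapsto \Rs(W)$ and a vector $\Omega$
satisfy the CGMA. Then wedge duality holds, and there is a continuous
(anti)unitary representation $U$ of $\Pp$ with
\[
U(\gamma)\Omega = \Omega \, , \qquad
U(\gamma)\Rs(W)U(\gamma)^{-1} = \Rs(\gamma W) \, , \qquad
U(\lambda) = J_W
\]
for all $\gamma \in \Pp$ and $W \in \Ws$, where $\lambda$ is the reflection
about the edge of $W$.
\end{theorem}

To single out ground states one adds the modular stability condition (CMS) of
\cite{BDFS}.
\begin{enumerate}
\item[(e)] Each modular unitary $\Delta_W^{it}$, $W \in \Ws$, $t \in \RR$, is
a finite product of modular conjugations of wedge algebras.
\end{enumerate}
The following theorem contains \cite[Thm.\ 4.2]{BS3}, where $\Omega$ is also
assumed to be cyclic for the algebras $\Rs(C)$. Its spectral assertion goes
back to \cite[Thm.\ 5.1.2]{BDFS} and \cite{BFS}, and the argument is close to
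the treatment of modular groups in \cite[Ch.\ 5]{BDFS}. We include a proof for
completeness.

\begin{theorem} \label{stable}
If a net and a vector $\Omega$ satisfy the CGMA and the CMS, then the
conclusions of Theorem \ref{main} hold. Moreover, the spectrum of the
translations lies in the closed forward or in the closed backward light cone.
\end{theorem}
\begin{proof}
Let $W = W_1$ and $\ell = (1,1,0,0)$, and let $B(s)$ be the boosts preserving
$W$, with $B(s)\ell = e^s\ell$. The wedges $W + r\ell$ decrease strictly as
$r$ increases, and by (a) so do their algebras.

By (\ref{covar}) and (a), every unitary product of modular conjugations
induces a unique element of $\Pid$ on the net, and every element of $\Pid$
arises in this way. If the element preserves $W$, the unitary commutes with
$\Delta_W^{it}$. By (e), $\Delta_W^{it}$ therefore induces a central element of
the stabilizer of $W$ in $\Pid$. This stabilizer is the direct product of
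$B(\RR)$ and the group of proper Euclidean motions of the edge, and the latter
has trivial center. So $\Delta_W^{it}$ induces $B(k(t))$ for an additive
function $k$.

If $k$ were unbounded near $0$, there would be $t_n \to 0$ with
$e^{k(t_n)} \geq 2$. Then
$\Delta_W^{it_n}\Rs(W+\ell)\Delta_W^{-it_n} \subset \Rs(W+2\ell)$, and in the
limit $\Rs(W+\ell) \subset \Rs(W+2\ell)$, which is false. Hence
$k(t) = \kappa t$ for a constant $\kappa$. By Takesaki's theorem \cite{Ta}, a
proper von Neumann subalgebra with cyclic vector $\Omega$ cannot be invariant
under the modular group. Applied to $\Rs(W+\ell) \subset \Rs(W)$, this shows
that $\kappa \neq 0$.

Every conjugate $\gamma B(s)\gamma^{-1}$, $\gamma \in \Pid$, is thus induced
by a continuous unitary group, namely $\Delta_{\gamma W}^{is/\kappa}$. The
generators of these conjugates span an ideal of the Poincar\'e Lie algebra
containing a boost generator, hence the whole algebra. Choose a basis among
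them and use the corresponding coordinates of the second kind. This shows that
the elements $\gamma$ near $1$ are induced by unitaries $Y(\gamma)$ which fix
$\Omega$ and depend continuously on $\gamma$. So
$J_{\gamma W_0} = Y(\gamma)J_{W_0}Y(\gamma)^{-1}$ is continuous at
$\gamma = 1$ for every wedge $W_0$. We now obtain $U$ exactly as before, and
$\Delta_W^{it} = U(B(\kappa t),0)$.

Write $U(1,x) = e^{iP \cdot x}$. Then
\[
\Delta_{W+\ell}^{it} = U(1,\ell)\,\Delta_W^{it}\,U(1,-\ell)
= U\big(1,(1-e^{\kappa t})\ell\big)\,\Delta_W^{it} \, ,
\]
so $\log\Delta_{W+\ell} - \log\Delta_W = -\kappa\, P\cdot\ell$ on the smooth
vectors of $U$. The Tomita operator of $\Rs(W)$ extends that of $\Rs(W+\ell)$,
whence $(\Delta_{W+\ell}+s)^{-1} \leq (\Delta_W+s)^{-1}$ for $s > 0$. In view
of $\log u = \int_0^\infty \big( (1+s)^{-1} - (u+s)^{-1} \big)\, ds$, it follows
that $-\kappa\, P\cdot\ell \geq 0$ on the smooth vectors, which form a core. By
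Lorentz covariance the same inequality holds for every future directed
lightlike $\ell$. This is the assertion about the spectrum.
\end{proof}

The two halves of the proof of Theorem \ref{main} differ in scope. Lemma
\ref{convergence} makes no reference to geometry and applies to nets on any
space--time. Section 2 relies on two features of four--dimensional Minkowski
space: the description of $\Lid$ by complex two--by--two matrices, and the
presence of the total reflection in $\Lp$.

\end{document}
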